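\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}
\newtheorem{Bsp}[Theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\Kp}[1]{\mathscr{K}^{\rm b}(#1\mbox{-}{\sf proj})}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\title{Derived equivalences from Milnor squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hu and Xi which produces derived equivalences between pullbacks of Artin algebras. It needs neither a decomposition of tilting complexes into indecomposable summands nor a description of the indecomposable projective modules over the pullback. It also shows more: any three compatible tilting complexes on a Milnor square patch to a tilting complex, provided that the surjection in the square induces a surjection of endomorphism algebras.
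\end{abstract}

\tableofcontents

\section{Introduction}

Milnor described the projective modules over a pullback of rings $A_1\ra A_0\leftarrow A_2$, with the first map surjective, by patching projective modules over $A_1$ and $A_2$ (see \cite[\S 2]{Milnor}). Versions of this description for complexes were obtained by Burban and Drozd for nodal algebras \cite{BD}, by Ben-Bassat and Block for dg-categories \cite{BB}, by Lurie for ring spectra \cite[\S 16.2]{Lurie}, and by Chen and Le for derived categories of rings \cite{CL}. In view of Rickard's Morita theory \cite{Rickard}, one would like to know when tilting complexes patch to a tilting complex.

Hu and Xi gave an answer for Artin algebras in \cite[Theorem 3.1]{HX} (see also \cite{HX2}; our numbering and comparisons refer to \cite{HX}). Take basic, radical tilting complexes $T_i$ over $A_i$, with endomorphism algebras $B_i$. Assume that $T_1$ and $T_2$ both induce $T_0$, and that $T_0$ is a direct sum of shifted projective modules. Their theorem provides homomorphisms $B_1\ra B_0\leftarrow B_2$, the first one surjective, whose pullback is derived equivalent to the pullback $A$ of the $A_i$.

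Most of their proof is spent on two points: the surjectivity of $B_1\ra B_0$, and the fact that the patched complex $T$ generates. Both are based on a criterion for a derived equivalence to send a simple module to a shifted simple module, and on a resulting normal form for $T_1$ and $T_2$ (see \cite[Lemmas 2.4 and 2.6]{HX}). For generation, the indecomposable projective $A$-modules are moreover classified into three families \cite[Lemmas 2.8 and 2.9]{HX}, the summands of $T_1$ and $T_2$ are matched by two partitions, and the families are then reached from $T$ one after another.

In this note we prove the theorem without any of these steps. For surjectivity, we realize $B_0$-modules by stalk complexes, between which the morphisms over $A_0$ and over $A_1$ are easily compared. Generation then follows from surjectivity alone, by looking at the last nonzero terms of a Mayer--Vietoris sequence. The outside results used are those of Milnor and Rickard, as in \cite{HX}. No complex has to be radical, only $T_0$ has to be basic, and the assumptions on $T_0$ serve only to prove surjectivity (see Theorem \ref{main}).

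Several ingredients come from earlier work. The complex $T$, and the computation of its self-extensions and endomorphisms, are taken from \cite{HX}. The surjectivity statement is essentially \cite[Lemma 3.2]{HX}. Our proof of it is close in spirit to the proof by Angeleri H\"ugel, Koenig, Liu and Yang that a ring epimorphism from a perfect ring to a basic semilocal ring is surjective \cite[Section 3]{AKLY}. The argument in the top degree is modelled on the patching of connective modules in \cite[\S 16.2]{Lurie}; we apply it to the cohomology defined by $T$ in place of ordinary cohomology. Killing cohomology by successive cones is a standard device.

Section \ref{sect2} contains notation and the results of Rickard and Milnor. In Section \ref{sect3} we state and prove the theorem, and then comment on its hypotheses.

\section{Preliminaries\label{sect2}}

Algebras are Artin algebras over a fixed commutative Artin ring $R$, and their homomorphisms are $R$-linear. Modules are finitely generated left modules. Morphisms are composed from left to right. Thus $\Hom(X,Y)$ is a left $\End(X)$-module, and a module $P$ is a right $\End(P)$-module.

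\subsection{Tilting complexes}

For an algebra $\Lambda$, let $\Db{\Lambda}$ be its bounded derived category, and $\Kp{\Lambda}$ the full subcategory of bounded complexes of projective modules. For $T\in\Kp{\Lambda}$, let $\thick(T)$ be the smallest triangulated subcategory that contains $T$ and is closed under direct summands, and put
$$h^n_T(Y):=\Hom_{\Db{\Lambda}}(T,Y[n])\qquad (Y\in\Db{\Lambda},\ n\in\mathbb{Z}).$$
These are finitely generated $\End(T)$-modules, and they vanish for $|n|\gg0$. We call $Y$ \emph{pure} (with respect to $T$) if $h^n_T(Y)=0$ for all $n\neq 0$.

The complex $T$ is \emph{tilting} if $T$ itself is pure and $\Lambda\in\thick(T)$. It is \emph{basic} if its indecomposable summands are pairwise non-isomorphic, or equivalently, if $\End(T)/\rad\End(T)$ is a product of division rings.

Rickard's theorem says that, for a tilting complex $T$ with $\Gamma:=\End(T)$, there is a triangle equivalence $\Db{\Lambda}\ra\Db{\Gamma}$ which sends $T$ to $\Gamma$ and turns $h_T^n$ into the ordinary cohomology $H^n$ (see \cite[Theorem 6.4 and Section 8]{Rickard} and \cite[9.2]{Keller}). We shall use the following consequence.

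\begin{Lem}\label{pure}
Let $T$ be a tilting complex over $\Lambda$, and let $\Gamma:=\End(T)$.

$(1)$ Each $\Gamma$-module is isomorphic to $h^0_T(Y)$ for a pure complex $Y$.

$(2)$ If $Y$ is pure and $h^n_T(X)=0$ for all $n>0$, then
$$h^0_T:\ \Hom_{\Db{\Lambda}}(X,Y)\lra \Hom_{\Gamma}\big(h^0_T(X),h^0_T(Y)\big)$$
is bijective.
\end{Lem}

\begin{proof}
By Rickard's theorem we may assume $T=\Lambda=\Gamma$. Then (1) is clear. In (2), replace $Y$ by the module $H^0(Y)$, and $X$ by a projective resolution lying in degrees $\le 0$. Both sides then consist of the homomorphisms $X^0\ra H^0(Y)$ that vanish on the image of $X^{-1}$.
\end{proof}

\subsection{Change of rings\label{change}}

Let $\Lambda\ra\Lambda'$ be a homomorphism of algebras. For $X\in\Kp{\Lambda}$, put $X':=\Lambda'\otimes_\Lambda X$, and let $u:X\ra X'$ be the map $x\mapsto 1\otimes x$. Morphisms starting in $X$ or $X'$ can be computed in the homotopy categories. So the usual adjunction gives, for $Y\in\Db{\Lambda'}$, a natural isomorphism
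\begin{equation}\label{adj}
\Hom_{\Db{\Lambda'}}(X',Y)\stackrel{\sim}{\lra}\Hom_{\Db{\Lambda}}(X,Y),\qquad f\mapsto uf.
\end{equation}
Taking $X=T$, we identify $h^n_{T'}(Y)$ with $h^n_T(Y)$. The algebra homomorphism $\eta:\End(T)\ra\End(T')$, $b\mapsto \Lambda'\otimes_\Lambda b$, satisfies $bu=u\,\eta(b)$. Hence, under this identification, $\End(T)$ acts on $h^n_T(Y)$ through $\eta$, and the map $h^0_T(u):h^0_T(T)\ra h^0_T(T')$ is $\eta$.

\subsection{Patching over Milnor squares}

Let $\pi_1:A_1\ra A_0$ and $\pi_2:A_2\ra A_0$ be homomorphisms of algebras, with $\pi_1$ surjective, and let $A:=A_1\times_{A_0}A_2$ be their pullback.

\begin{Lem}[{Milnor \cite[Theorems 2.1 and 2.3]{Milnor}}]\label{milnor}
Let $P_i$ be a finitely generated projective $A_i$-module for $i=0,1,2$, and let isomorphisms $A_0\otimes_{A_i}P_i\simeq P_0$ be given for $i=1,2$. Then $P:=P_1\times_{P_0}P_2$ is a finitely generated projective $A$-module, and the natural maps $A_i\otimes_AP\ra P_i$ are isomorphisms.
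\end{Lem}

For $X\in\Kp{A}$ we write $X_i:=A_i\otimes_AX$. Tensoring the exact sequence $0\ra A\ra A_1\oplus A_2\ra A_0\ra 0$ with $X$ yields an exact sequence of complexes
\begin{equation}\label{ses}
0\lra X\lra X_1\oplus X_2\lra X_0\lra 0,
\end{equation}
in which the surjection is the difference of the two natural maps $X_i\ra X_0$.

\section{Derived equivalences of pullback algebras\label{sect3}}

In this section we prove the main result, after one lemma, and then discuss how far its hypotheses can be relaxed.

\subsection{The main result}

The two parts of the following theorem together contain \cite[Theorem 3.1]{HX}.

\begin{Theo}\label{main}
Let $A$ be the pullback of homomorphisms $\pi_1:A_1\ra A_0$ and $\pi_2:A_2\ra A_0$ of Artin algebras, where $\pi_1$ is surjective. For $i=0,1,2$, let $T_i$ be a tilting complex over $A_i$, and put $B_i:=\End(T_i)$. For $i=1,2$, fix an isomorphism of complexes $A_0\otimes_{A_i}T_i\simeq T_0$, and let $\eta_i:B_i\ra B_0$ be the homomorphism induced by $A_0\otimes_{A_i}-$.

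$(1)$ If $T_0$ is basic and is a direct sum of shifted projective modules, then $\eta_1$ is surjective.

$(2)$ If $\eta_1$ is surjective, then $A$ is derived equivalent to the pullback $B$ of $\eta_1$ and $\eta_2$.
\end{Theo}

Let $T:=T_1\times_{T_0}T_2$, formed degreewise. By Lemma \ref{milnor}, $T$ lies in $\Kp{A}$ and $A_i\otimes_AT\simeq T_i$, in agreement with the notation $X_i$ above. Write $h^n:=h^n_T$. By Subsection \ref{change}, $h^n$ coincides with $h^n_{T_i}$ on $\Db{A_i}$. In particular, a pure complex over $A_0$ stays pure over $A_1$ and $A_2$. For $X\in\Kp{A}$, the sequence \eqref{ses} gives the Mayer--Vietoris sequence
\begin{equation}\label{mv}
\cdots\ra h^{n-1}(X_0)\ra h^n(X)\ra h^n(X_1)\oplus h^n(X_2)\ra h^n(X_0)\ra\cdots .
\end{equation}

\begin{Lem}\label{top}
Suppose that $\eta_1$ is surjective. Let $X\in\Kp{A}$ and $m\in\mathbb{Z}$. If $h^n(X)=0$ for all $n\ge m$, then $h^n(X_i)=0$ for all $n\ge m$ and $i=0,1,2$.
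\end{Lem}

\begin{proof}
Suppose not, and take the largest $n\geq m$ for which some $h^n(X_i)$ is nonzero. After a shift we may assume $n=0$. Put $M_i:=h^0(X_i)$, and let $\varphi_i:M_i\ra M_0$ be the natural $B_i$-linear map for $i=1,2$.

We claim that $\varphi_i(M_i)$ generates $M_0$ as a $B_0$-module. By Lemma \ref{pure} for $T_0$, the projection $M_0\ra M_0/B_0\varphi_i(M_i)$ is of the form $h^0(f)$, for a morphism $f:X_0\ra Y$ in $\Db{A_0}$ with $Y$ pure. The composite $X_i\ra X_0\ra Y$ is killed by $h^0$, so it is zero by Lemma \ref{pure}(2) for $T_i$. Now \eqref{adj} gives $f=0$, which proves the claim.

As $\eta_1$ is surjective, $\varphi_1(M_1)$ is already a $B_0$-submodule, so $\varphi_1$ is surjective. On the other hand, $h^0(X)=0$, so $(\varphi_1,-\varphi_2):M_1\oplus M_2\ra M_0$ is injective by \eqref{mv}. These two facts force $M_2=0$. Then $M_0=0$ by the claim for $i=2$, and $M_1=0$ by injectivity. This is a contradiction.
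\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
(1) Write $T_0=\bigoplus_jP_j[-j]$ with each $P_j$ projective. Since $T_0$ is tilting, $\Hom_{A_0}(P_k,P_j)=0$ for $k\ne j$. We have $B_0=\prod_jE_j$, where $E_j:=\End_{A_0}(P_j)$. For an $E_j$-module $N$, viewed as a $B_0$-module, consider the stalk complex
$$Y_N:=(P_j\otimes_{E_j}N)[-j].$$
The group $\Hom_{A_0}(P_k,P_j\otimes_{E_j}N)\simeq\Hom_{A_0}(P_k,P_j)\otimes_{E_j}N$ is $N$ for $k=j$, and zero otherwise. Thus $Y_N$ is pure and $h^0(Y_N)\simeq N$. If $N'$ is an $E_k$-module, then Lemma \ref{pure}(2) shows that $h^0$ induces bijections
$$\Hom_{\Db{A_i}}(Y_N,Y_{N'})\simeq\Hom_{B_i}(N,N')\qquad(i=0,1).$$
The left-hand side is the group $\Ext^{j-k}_{A_i}$ between two $A_0$-modules. For $j=k$ it does not depend on $i$, because $\pi_1$ is surjective. For $j<k$ it is zero. Therefore:

\smallskip
(a) If $j=k$, then every $B_1$-linear map $N\ra N'$ is $B_0$-linear.

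(b) If $j\neq k$ and $N,N'\ne0$, then $N\not\simeq N'$ as $B_1$-modules.
\smallskip

Let $S$ be a simple $B_0$-module. Since $T_0$ is basic, $B_0$ acts on $S$ through a division ring. The image of $B_1$ in this ring is artinian and has no zero divisors, so it is a division ring too. Hence $S$ is semisimple over $B_1$. By (a), $\End_{B_1}(S)=\End_{B_0}(S)$ is a division ring, so $S$ is simple over $B_1$. Thus composition series over $B_0$ are also composition series over $B_1$.

Suppose that the left $B_1$-module $B_0/\eta_1(B_1)$ is nonzero. It then has a simple quotient, and this is a composition factor of $B_0$. So there is a nonzero $B_1$-linear map $g:B_0\ra S$ with $g(1)=0$, where $S$ is a simple $E_j$-module for some $j$. For $k\ne j$, the $B_1$-module $E_k$ has no composition factor $S$ by (b), so $g$ vanishes on $E_k$. On $E_j$, the map $g$ is $B_0$-linear by (a). Hence $g$ is $B_0$-linear, and $g(1)=0$ gives $g=0$. This contradiction proves (1).

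\medskip
(2) We show that $T$ is a tilting complex with $\End(T)\simeq B$. For $X=T$, the sequence \eqref{mv} gives $h^n(T)=0$ for $n\ne 0,1$, together with an exact sequence
\begin{equation}\label{end}
0\lra\End(T)\lra B_1\oplus B_2\xrightarrow{(\eta_1,-\eta_2)}B_0\lra h^1(T)\lra 0.
\end{equation}
The maps $\End(T)\ra B_i$ are algebra homomorphisms by Subsection \ref{change}, so $\End(T)\simeq B$. Since $\eta_1$ is surjective, $h^1(T)=0$. Thus $T$ is pure, and it remains to prove $A\in\thick(T)$.

The objects $A_1$, $A_2$ and $A_0[1]$ are obtained, by extensions and direct summands, from finitely many shifts of $T_1$, $T_2$ and $T_0$, respectively. Choose $m$ such that every shift $T_i[-n]$ used here has $n\ge m$. Let $X\in\Kp{A}$ satisfy $h^n(X)=0$ for all $n\geq m$. By Lemma \ref{top}, $\Hom_{\Db{A_i}}(T_i[-n],X_i)=0$ for all $n\ge m$, and so
$$H^0(X_1)=H^0(X_2)=H^{-1}(X_0)=0.$$
The cohomology sequence of \eqref{ses} now gives $H^0(X)=0$. We have shown:
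\begin{equation}\label{null}
\text{if $h^n(X)=0$ for all $n\ge m$, then $\Hom_{\Db{A}}(A,X)=0$.}
\end{equation}

Next, let $Z\in\Kp{A}$ satisfy $h^k(Z)=0$ for all $k>n$. A finite set of generators of $h^n(Z)$ defines a morphism $T^{\oplus r}[-n]\ra Z$ which is surjective on $h^n$. As $T$ is pure, its cone $Z'$ satisfies $h^k(Z')=0$ for all $k\ge n$. Start with $Z=A$, and repeat the step $Z\ra Z'$. After finitely many steps we obtain a morphism $f:A\ra X$ in $\Kp{A}$ with $h^n(X)=0$ for all $n\ge m$. By the octahedral axiom, the cone of $f$ lies in $\thick(T)$. But $f=0$ by \eqref{null}, so this cone is $X\oplus A[1]$. Hence $A\in\thick(T)$, and Rickard's theorem completes the proof.
\end{proof}

\subsection{Comments on the hypotheses}

\begin{Rem}
Theorem \ref{main}(2) holds for Milnor squares of arbitrary rings. In the proof one works with all modules, allows $X$ and $Z$ to be bounded complexes of arbitrary projective modules, and replaces $T^{\oplus r}$ by a possibly infinite direct sum. The argument then places $A$ in the thick subcategory generated by the direct sums of copies of $T$. Since $A$ and $T$ are compact, $A\in\thick(T)$ by \cite[5.3]{Keller}.
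\end{Rem}

By \eqref{end}, $T$ is pure as soon as $B_0=\eta_1(B_1)+\eta_2(B_2)$. The following example shows that this weaker condition is not enough in part (2), and that the word ``basic'' cannot be omitted from part (1).

\begin{Bsp}
Let $\Lambda$ be the path algebra of $\bullet\ra\bullet$ over a field $K$. Its indecomposable projective modules are $P$ and $Q=\rad P$. Let $\pi:\Lambda\ra K$ be the surjection with $K\otimes_\Lambda P\simeq K$ and $K\otimes_\Lambda Q=0$. Take $A_1=A_2=\Lambda$, $A_0=K$, $\pi_1=\pi_2=\pi$, and
$$T_1=T_2=P\oplus(Q\hookrightarrow P),\qquad T_0=K^2,$$
with both copies of $P$ in degree zero. The complex $T_1$ is a projective resolution of the tilting module $P\oplus P/Q$.

Identify $K\otimes_\Lambda T_1$ with $K^2$ in the obvious way, and $K\otimes_\Lambda T_2$ with $K^2$ after exchanging the two coordinates. Then $\eta_1$ and $\eta_2$ embed $B_1$ and $B_2$ into $B_0=M_2(K)$ as the two opposite algebras of triangular matrices. Neither map is surjective, but their images span $B_0$. By \eqref{end}, $T$ is pure and $\End(T)\simeq B\simeq K\times K$. Since $A$ has three simple modules and $B$ has two, these algebras are not derived equivalent.
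\end{Bsp}

\end{document}
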